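\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\app}[1]{\refstepcounter{section}\section*{Appendix \thesection. #1}}

\title{Sharp error estimates of the time-splitting method for the nonlinear
Dirac equation with Sobolev data in the nonrelativistic limit regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of the time-splitting
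Fourier pseudospectral (TSFP) method for the nonlinear Dirac equation with
time-dependent electromagnetic potentials. Let $1/\eps$ be the speed of light,
$\tau$ the time step and $h$ the mesh size. For data in $H^m$, $m>d/2$, the error in
$H^{m-s}$, $0\le s\le m$, has the exact order $\mu+\nu^{s/2}+h^s$. Here $\mu$ and
$\nu$ are explicit: $\mu$ is governed by the distance from $\tau/\eps^2$ to the
nearest positive multiple of $\pi$, and $\nu$ by the distance to the next one above
it. In one dimension this holds on any finite time interval, with no assumption on
the solution and no relation between $\eps$, $\tau$ and $h$. In two and three
dimensions the upper bound holds for solutions bounded in $H^m$ when $\mu+h$ is
small. In particular, the bound $\tau^2/\eps^2$ of Bao, Cai, Jia and Yin is valid
without remainder for every $\tau\le c\eps^2$, $c<\pi$, and requires exactly two
additional derivatives. The $\eps$-scalability improves from $\tau=O(\eps^2)$ to
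non-resonant $\tau=O(1)$ for every $s>0$.
\end{abstract}

\section{Introduction}

The nonlinear Dirac equation (NLDE) describes a self-interacting spinor field in an
external electromagnetic field. On the periodic box $(\mathbb R/L\Z)^d$, $d=1,2,3$,
its dimensionless form is
\begin{equation}\label{nlde}
i\partial_t\Phi=\cT\Phi+W(t,x)\Phi+\bF(\Phi)\Phi,\qquad \Phi(0)=\Phi_0,
\end{equation}
where
\[
\cT=-\frac i\eps\,\alpha\cdot\nabla+\frac1{\eps^2}\beta,\qquad
W=VI-\alpha\cdot\bA,\qquad
\bF(\Phi)=\lambda_1(\Phi^*\beta\Phi)\beta+\lambda_2|\Phi|^2I .
\]
The potentials $V$, $\bA=(A_1,\dots,A_d)$ and the constants $\lambda_1,\lambda_2$ are
real, and $0<\eps\le1$. For $d\le2$, $\alpha_l=\sigma_l$ and $\beta=\sigma_3$ are
Pauli matrices; for $d=3$ they are the $4\times4$ Dirac matrices. They are Hermitian,
anticommute and have square $I$. The symbol of $\cT$ has the eigenvalues
$\pm\omega(\xi)$, where
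\[
\omega(\xi)=\eps^{-2}\sqrt{1+\eps^2|\xi|^2}=\eps^{-2}+D(\xi),\qquad
0\le D(\xi)\le\min\{|\xi|^2/2,\ |\xi|/\eps\}.
\]
Thus solutions oscillate on the time scale $\eps^2$ in the nonrelativistic limit
regime $\eps\ll1$.

Bao, Cai, Jia and Yin \cite{BCJY} compared three discretizations of \eqref{nlde} and
found the time-splitting Fourier pseudospectral (TSFP) method to be the best. They
bounded its error in $H^r$, $r=0,1$, by $C(\tau^2/\eps^4+h^{m-r})$ for
$\tau\lesssim\eps^2$. Their sharpest estimate, which uses a cancellation over one
period as in \cite{CMTZ}, is
\begin{equation}\label{old}
\|\Phi(t_n)-\Phi^n\|_{H^r}\lesssim \frac{\tau^2}{\eps^2}+h^{m-r}+N_0^{-m^*}
\qquad\text{if }\tau=\frac{2\pi\eps^2}{N_0},
\end{equation}
where $N_0$ is a large integer and $m^*$ is arbitrary. These bounds are proved for
$d=1$, $\lambda_1=0$, static potentials, and a solution assumed to be bounded in $H^m$
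with $m\ge4$. Extensions to $\lambda_1\ne0$ and $d=2,3$ are indicated in a remark.

Later, Bao, Cai and Yin \cite{BCY1,BCY2} treated the case $\bA\equiv0$. They showed
that Strang splitting converges uniformly in $\eps$, with order $1/2$ for all steps and
$3/2$ for non-resonant steps; in the nonlinear case the error is measured in $H^1$ for
$H^5$ solutions. For $\eps=1$, Schratz, Wang and Zhao \cite{SWZ} proved second order in
$H^r$, $r>1/2$, for $H^{r+2}$ solutions. Also at a fixed speed of light, $L^2$
convergence of a splitting scheme is studied in \cite{LZZ}, and weakly nonlinear
long-time dynamics in \cite{BCF}. Other integrators for the nonrelativistic regime are
constructed in \cite{CW,JK,LMZ}.

Here we find the exact order of the TSFP error, with a magnetic potential, as a
function of $\eps$, $\tau$, $h$ and the Sobolev exponents. The upper and lower bounds
match for every $m>d/2$, which is the whole range in which $H^m$ data have the point
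values that the method needs. Below two additional derivatives the error is not
symmetric about the resonant steps $\tau\in\pi\eps^2\mathbb N$: a step slightly below
a resonance is less accurate than a step slightly above it.

The proof has two parts. (i) We reduce the global error to the error of the composite
midpoint rule along the exact solution. The use of partial sums of local errors for
two-sided bounds goes back to Spijker \cite{Sp}. (ii) We estimate this quadrature error
for each interaction of Fourier modes. We use the expansion of the spectral projectors
of $\cT$ from \cite{BMP}. As in \cite{BCY1,BCY2}, we exploit the smallness of the
oscillatory cubic terms and the cancellation between non-resonant steps. One family of
cubic interactions is not controlled by these facts at low regularity. We handle it by
counting lattice points, in the manner of \cite{Bo}.

Section 2 contains the method and the theorems, Section 3 compares them with earlier
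results, and Section 4 concludes. The proofs are in Appendices A--C. We fix $T,L_0>0$
and allow any period $L\in[L_0,2L_0]$. We write $\Gamma=(2\pi/L)\Z^d$,
$\jb\xi=(1+|\xi|^2)^{1/2}$ and
$\|g\|_r^2=\sum_{\xi\in\Gamma}\jb\xi^{2r}|\widehat g(\xi)|^2$. The constants in
$\lesssim$, $\gtrsim$ and $\asymp$ never depend on $\eps$, $\tau$, $h$ or $n$.

\section{The TSFP method and its sharp error bounds}

\subsection{The TSFP method}

Let $0<\tau\le\min\{1,T\}$, $t_n=n\tau$, and $h=L/M$ with $M\ge2$ even. Let $Y_M$ be
the space of trigonometric polynomials with frequencies in
$\Gamma\cap[-\pi/h,\pi/h)^d$, and let $I_M$ be interpolation onto $Y_M$ at the grid
$h\Z^d$. The flow of $iz'=\bF(z)z$ is $\cN_t(z)=e^{-it\bF(z)}z$. The TSFP method is
\begin{equation}\label{tsfp}
\Phi^0=I_M\Phi_0,\qquad
\Phi^{n+1}=e^{-i\tau\cT/2}\,I_M\,\varphi_n\big(e^{-i\tau\cT/2}\Phi^n\big),
\end{equation}
with the pointwise map
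\[
\varphi_n=\cN_{\tau/2}\circ\exp\Big(-i\int_{t_n}^{t_{n+1}}W(t,x)\,dt\Big)\circ\cN_{\tau/2}.
\]
This is the method of \cite[Section 4.1]{BCJY}, with each nonlinear substep evaluated
at its own input. If $\lambda_1=0$ or $\bA\equiv0$, the three factors merge into one
exponential. Since $|\varphi_n(z)|=|z|$, the mass $\|\Phi^n\|_0^2$ is conserved.

\subsection{Error estimates}

Set
\[
\theta=\frac{\tau}{\eps^2},\qquad \delta=\min_{q=1,2,\dots}|\theta-q\pi|,\qquad
\delta_+=\pi\lceil\theta/\pi\rceil-\theta ,
\]
and, with the convention $1/0=\infty$,
\begin{equation}\label{munu}
\mu=\min\Big\{1,\frac{\tau\min\{1,\theta\}}{\delta}\Big\},\qquad
\nu=\min\Big\{1,\frac{\tau\min\{1,\theta\}}{\delta_+}\Big\}.
\end{equation}
Since $\delta\le\delta_+<\pi$, we have
\begin{equation}\label{order}
\tau^2\le\min\{\tau,\tau^2/\eps^2\}\le\pi\nu\le\pi\mu .
\end{equation}
For a real number $m>d/2$ we consider the assumptions
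\begin{align*}
&(A)\qquad \|\Phi_0\|_m+\|W\|_{C^2([0,T];H^m)}\le R,\\
&(B)\qquad \Phi\in C([0,T];H^m)\quad\text{and}\quad \max_{0\le t\le T}\|\Phi(t)\|_m\le R_1 .
\end{align*}
Throughout, $0\le r\le m$, $s=m-r$ and
$\Err_r=\max_{0\le n\le T/\tau}\|\Phi(t_n)-\Phi^n\|_r$. The constants in the next two
theorems depend only on $d,m,r,T,L_0,R,R_1,\lambda_1,\lambda_2$. The upper bound is
proved in Appendices A and C.

\begin{theorem}\label{upper}
{\rm(i)} Under $(A)$ and $(B)$ there is $c_0>0$ such that, whenever $\mu+h\le c_0$,
\begin{equation}\label{main}
\Err_r\lesssim \mu+\nu^{s/2}+h^s .
\end{equation}
For $r=0$ the condition $\mu+h\le c_0$ is not needed.

{\rm(ii)} Let $d=1$. For all $T$ and $R$, assumption $(A)$ implies $(B)$ with $R_1$
depending only on $m,T,L_0,R,\lambda_1,\lambda_2$. Moreover, \eqref{main} holds for
all $0<\eps\le1$, $0<\tau\le\min\{1,T\}$ and $M$.
\end{theorem}

\subsection{Lower bounds}

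The estimate \eqref{main} is attained at every value of the parameters. Both lower
bounds are proved in Appendix B.

\begin{theorem}\label{lower}
For every $0<\eps\le1$, $0<\tau\le\min\{1,T\}$ and $M$, there are a period
$L\in[L_0,2L_0]$ and trigonometric polynomials $\Phi_0(x)$, $\bA(x)$, with $V=0$, such
that $(A)$ holds, $(B)$ holds with $R_1=1$, and
\[
\Err_r\gtrsim \mu+\nu^{s/2}+h^s .
\]
If $s\ge2$ or $d=3$, the period can be prescribed arbitrarily in $[L_0,2L_0]$.
\end{theorem}

The term $\mu$ is also attained by each individual solution whose initial value
overlaps the magnetic potential.

\begin{theorem}\label{each}
Let $m\ge2$. Fix $L$, $\Phi_0$ and $W$ such that $(A)$ holds, $(B)$ holds uniformly for
small $\eps$, and $|\bA(0,\cdot)|\,|\Phi_0|\not\equiv0$. Then there is $c_1>0$,
depending on these data, such that
\[
\Err_0\ge c_1\mu\qquad\text{whenever}\quad \eps+\mu+h^m/\mu\le c_1 .
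\]
\end{theorem}

\begin{remark}
For $d\le2$ and $s<2$, the period in Theorem \ref{lower} is chosen so that a resonant
wave number belongs to $\Gamma$. We do not claim that a single period then gives the
term $\nu^{s/2}$ at every step. Also, Theorem \ref{upper} does not supersede the bounds
of \cite{BCY2} for smooth solutions with $\bA\equiv0$. Theorem \ref{each} shows that
those bounds fail in the presence of a magnetic potential.
\end{remark}

\section{Comparisons and $\eps$-scalability}

\subsection{Steps below the first resonance}

If $\tau\le c\eps^2$ with a fixed $c<\pi$, then $\mu=\nu\asymp\tau^2/\eps^2$. The
worst-case error therefore has the order
\[
(\tau/\eps)^{\min\{2,s\}}+h^s .
\]
This removes from \eqref{old} both the condition $\tau=2\pi\eps^2/N_0$ and the
remainder. It gives $\tau^2/\eps^2$ in $L^2$ for $H^2$ data, in place of $H^4$
solutions. Neither the exponent $2$ nor the threshold $\pi$ can be improved, the latter
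because $\mu=1$ at $\tau=\pi\eps^2$.

\subsection{Resonance regimes}

Let $0<s<2$, $q\ge1$ and $\tau\ll\delta\ll1$. The worst-case temporal error has the
order
\[
(\tau/\delta)^{s/2}\quad\text{if }\theta=q\pi-\delta,\qquad\qquad
\tau/\delta+\tau^{s/2}\quad\text{if }\theta=q\pi+\delta .
\]
For $s=1$ and $\delta=\sqrt\tau$ these are $\tau^{1/4}$ and $\tau^{1/2}$. The reason is
that the magnetic potential couples the two branches $\pm\omega$ only at frequencies
$\omega(\xi)+\omega(\xi')\ge2/\eps^2$.

The table below compares $\mu$ with the temporal TSFP errors reported in
\cite[Section 5.2]{BCJY} for $\eps=1/32$. Formula \eqref{munu} accounts for the plateau
in those data.
\begin{center}\small
\begin{tabular}{lcccccc}\hline
$\tau$&$0.4$&$0.4/4$&$0.4/4^2$&$0.4/4^3$&$0.4/4^4$&$0.4/4^5$\\ \hline
error in \cite{BCJY}&1.53&3.27E-1&4.06E-1&4.13E-1&2.83E-3&1.53E-4\\
$\mu$&3.35E-1&7.86E-2&5.35E-2&5.35E-2&1.01E-3&5.70E-5\\ \hline
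\end{tabular}
\end{center}

\subsection{The $\eps$-scalability}

Every interval $[\tau_*/3,\tau_*]$ contains a step with $\delta\ge\pi/2$: either
$\tau_*$ itself or an odd multiple of $\pi\eps^2/2$. For such a step
$\mu\le\min\{\tau,\tau^2/\eps^2\}$, so the error is $O(\tau^{\min\{1,s/2\}}+h^s)$
uniformly in $\eps$. Let $s>0$, let $\delta_0$ be a small tolerance, and put
$\delta_1=\delta_0^{\max\{1,2/s\}}$. By \eqref{order} and Theorems \ref{upper} and
\ref{lower}, the largest step and mesh size that guarantee an error $O(\delta_0)$ are
\[
\tau\asymp\max\{\delta_1,\ \eps\sqrt{\delta_1}\},\qquad h\asymp\delta_0^{1/s}.
\]
The step size recommended in \cite{BCJY} is $\tau=O(\eps^2\sqrt{\delta_0})$.

\section{Conclusion}

For $H^m$ data with $m>d/2$, the worst-case error of the TSFP method in $H^{m-s}$ has
the order $\mu+\nu^{s/2}+h^s$. In one dimension this needs no hypothesis beyond the
regularity of the data. The method does not have to resolve the time scale $\eps^2$,
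even with a magnetic potential and data of low regularity. It only has to stay away
from the multiples of $\pi\eps^2$, and its best uniform order is then $\min\{1,s/2\}$.

\appendix

\app{Proof of Theorem \ref{upper}(i)}

Put $E=\mu+\nu^{s/2}$. For $m>d/2$ we use the standard product and interpolation
estimates
\begin{gather}
\|gv\|_k\lesssim\|g\|_m\|v\|_k\quad(|k|\le m),\qquad
\|gv\|_m\lesssim\|g\|_{L^\infty}\|v\|_m+\|g\|_m\|v\|_{L^\infty},\label{prod}\\
\|v-I_Mv\|_r\lesssim h^{m-r}\|v\|_m\quad(0\le r\le m).\label{interp}
\end{gather}
The group $e^{it\cT}$ is unitary on every $H^k$ and preserves $Y_M$. The error of the
composite midpoint rule is denoted by
\[
Q_n[g]=\int_0^{t_n}g(t)\,dt-\tau\sum_{l=0}^{n-1}g(t_{l+1/2}),\qquad t_n\le T .
\]

\begin{lemma}\label{scalar}
Let $\Omega\in\mathbb R$, $c\in C^2([0,T])$,
$\Delta(\Omega)=\min_{q\in\Z\setminus\{0\}}|\Omega-2\pi q/\tau|$ and
$|c|_*=|c(0)|+\int_0^{t_n}|c'|\,dt$. Then
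\begin{align}
|Q_n[e^{i\Omega t}c]|&\lesssim\jb{\Delta(\Omega)}^{-1}|c|_*,\label{q1}\\
|Q_n[e^{i\Omega t}c]|&\lesssim\tau^2\Big(|\Omega|\,|c|_*+\int_0^{t_n}|c''|\,dt\Big)
\qquad\text{if }\tau|\Omega|\le5.\label{q2}
\end{align}
\end{lemma}

\begin{proof}
The left side is at most $2T|c|_*$. This proves \eqref{q1} when $\Delta\le1$, a case
that does not occur in \eqref{q2}. So let $\Delta>1$; by continuity we may take
$\Omega\neq0$. With $y=\tau\Omega/2$, a geometric sum gives
\begin{equation}\label{chi}
Q_n[e^{i\Omega t}]=\chi\,(e^{i\Omega t_n}-1),\qquad
\chi=\frac{\tau}{2i}\Big(\frac1y-\frac1{\sin y}\Big),\qquad
|\chi|\asymp\frac{\min\{1,|y|\}}{\Delta(\Omega)} .
\end{equation}
Define $P$ by
\[
e^{i\Omega t}P(t)=\chi+\int_0^te^{i\Omega t'}dt'-\tau\sum_{0<t_{l+1/2}<t}e^{i\Omega t_{l+1/2}} .
\]
By \eqref{chi}, $P$ is $\tau$-periodic, with $P(0)=\chi$ and $|P|\le|\chi|+2\tau$.
Integration by parts yields
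\[
Q_n[e^{i\Omega t}c]=\chi\,\big[e^{i\Omega t}c\big]_0^{t_n}-\int_0^{t_n}Pe^{i\Omega t}c'\,dt .
\]
Since $\tau\le2\pi/\Delta$, this proves \eqref{q1}.

If $\tau|\Omega|\le5$, then $\Delta\ge1/\tau$, so $|\chi|\lesssim\tau^2|\Omega|$ and
$|P|\lesssim\tau$. We have $P'+i\Omega P=1$ apart from one jump of size $-\tau$ per
period. Integrating over a period shows that $P$ has mean zero. Hence $\int_0^tP$ is
$O(\tau^2)$ and vanishes at $t=0$ and $t=t_n$. A second integration by parts gives
\eqref{q2}.
\end{proof}

For $v\in C^1([0,T];H^m)\cap C^2([0,T];H^{m-1})$ define
\begin{gather*}
\tn v=\max_t\big(\|v\|_m+\|v'\|_m+\eps^2\|v''\|_{m-1}\big),\\
G_W[v]=-ie^{it\cT}We^{-it\cT}v,\qquad
G_F[v]=-ie^{it\cT}\bF(e^{-it\cT}v)e^{-it\cT}v .
\end{gather*}

\begin{lemma}\label{key}
For all $\eps$ and $\tau$,
\[
\|Q_n[G_W[v]]\|_r\lesssim E\,\|W\|_{C^2([0,T];H^m)}\tn v,\qquad
\|Q_n[G_F[v]]\|_r\lesssim E\,\tn v^3 .
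\]
If $G_{W(0)}[v(0)]$ and $G_F[v(0)]$ are subtracted from the respective integrands, the
right sides gain a factor $t_n$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Fourier expansion). The symbol of $\cT$ is $\omega(\Pi_+-\Pi_-)$, with
the orthogonal projectors
\begin{equation}\label{proj}
\Pi_\pm(\xi)=\frac12\Big(I\pm\frac{\eps\,\alpha\cdot\xi+\beta}{\jb{\eps\xi}}\Big)
=\frac{I\pm\beta}2+O(\eps|\xi|).
\end{equation}
For frequencies $\xi_l$ and signs $\iota_l=\pm1$ write
$v_l=\Pi_{\iota_l}(\xi_l)\widehat v(t,\xi_l)$ and $\omega_l=\omega(\xi_l)$. The Fourier
coefficients of $G_W[v]$ and $G_F[v]$ at $\xi_0$ are absolutely convergent sums of
terms $e^{i\Omega t}c(t)$. The \emph{potential terms} are
\[
\xi_0=\xi_1+\xi_2,\qquad \Omega=\iota_0\omega_0-\iota_1\omega_1,\qquad
c=-i\,\Pi_{\iota_0}(\xi_0)\widehat W(t,\xi_2)v_1 .
\]
The \emph{cubic terms}, with $(\lambda,J)=(\lambda_1,\beta)$ or $(\lambda_2,I)$, are
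\[
\xi_0=\xi_1-\xi_2+\xi_3,\quad
\Omega=\iota_0\omega_0-\iota_1\omega_1+\iota_2\omega_2-\iota_3\omega_3,\quad
c=-i\lambda\,(v_2^*Jv_3)\,\Pi_{\iota_0}(\xi_0)Jv_1 .
\]
Let $N=\max_l\jb{\xi_l}$. Write $\Omega=2j/\eps^2+\widetilde\Omega$, where
$\widetilde\Omega$ is obtained from $\Omega$ by replacing $\omega$ by $D$. Then
$j\in\{0,\pm1,\pm2\}$ and $|\widetilde\Omega|\le\min\{2N^2,4N/\eps\}$.

In a cubic term at least $|j|$ of the pairs $(\iota_0,\iota_1)$, $(\iota_2,\iota_3)$
have opposite signs. Since $J$ commutes with $\beta$, each such pair contributes a
factor $O(\min\{1,\eps N\})$ by \eqref{proj}. Put $\kappa=\min\{1,\eps N\}^{|j|}$ for
cubic terms and $\kappa=1$ for potential terms. Leibniz' rule gives
\[
|c|+|c'|+\eps^2N^{-1}|c''|\lesssim\kappa B(t),\qquad B(t)=\prod_{l\ge1}b_l(t,\xi_l),
\]
where $b_l=|\widehat v|+|\widehat v'|+\eps^2\jb\xi^{-1}|\widehat v''|$, with $W$ in
place of $v$ for the potential factor.

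Suppose that $\theta\le1$ and $\nu N^2\le1/100$. By \eqref{order},
$\tau N/\eps\le\sqrt\pi/10$, so $\tau|\Omega|\le5$. Also $|\Omega|\le4N/\eps^2$. In
this case we set $p=\tau^2N/\eps^2$. In all other cases we set
$p=\jb{\Delta(\Omega)}^{-1}$. Lemma \ref{scalar} gives
\begin{equation}\label{term}
|Q_n[e^{i\Omega t}c]|\lesssim\kappa p\Big(B(0)+\int_0^{t_n}B(t)\,dt\Big),
\end{equation}
and $B(0)$ is absent if $c$ is replaced by $c-c(0)$. By duality, all assertions of the
lemma follow once we show that
\begin{equation}\label{sum}
\sum\kappa p\,\jb{\xi_0}^ra_0(\xi_0)\prod_{l\ge1}\jb{\xi_l}^{-m}a_l(\xi_l)\lesssim E
\end{equation}
for nonnegative sequences $a_l$ of unit norm in $\ell^2(\Gamma)$.

For a cubic term, rearrange $\xi_0,-\xi_1,\xi_2,-\xi_3$ as $\zeta_0,\dots,\zeta_3$ in
order of decreasing length. For a potential term do the same with
$\xi_0,-\xi_1,-\xi_2$, and omit $\zeta_3$ below. The $\zeta_l$ sum to zero, so
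$\jb{\zeta_0}=N\asymp\jb{\zeta_1}$. Hence
\begin{equation}\label{weight}
\jb{\xi_0}^r\prod_{l\ge1}\jb{\xi_l}^{-m}
=\jb{\xi_0}^{r+m}\prod_{l\ge0}\jb{\zeta_l}^{-m}
\lesssim N^{-s}\jb{\zeta_2}^{-m}\jb{\zeta_3}^{-m}.
\end{equation}
We fix one of the finitely many choices of signs and orderings, and relabel the $a_l$
as functions of $\zeta_l$.

\textbf{Step 2} (regular terms). Call a term \emph{exceptional} if
\[
\theta>1,\qquad \nu N^2\le1/100,\qquad |j|=1,\qquad j\widetilde\Omega<-\delta/\tau,
\]
and \emph{regular} otherwise. All potential terms are regular, since for them $|j|=1$
implies $j\widetilde\Omega=D(\xi_0)+D(\xi_1)\ge0$. We claim that regular terms satisfy
\begin{equation}\label{reg}
\kappa p\lesssim\mu+\min\{1,\nu N^2\}.
\end{equation}
If $\nu N^2>1/100$, this follows from $\kappa p\le1$. If $\nu N^2\le1/100$ and
$\theta\le1$, then $p\le\pi\nu N$. In the remaining case $\theta>1$ and
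$\nu=\tau/\delta_+$, so $\tau|\widetilde\Omega|\le2\tau N^2\le\delta_+<\pi$. There are
three possibilities.
\begin{itemize}
\item If $j=0$, then $\Delta(\Omega)\ge\pi/\tau$ and $p\le\tau/\pi\le\mu$.
\item If $|j|=2$, then $\kappa\le\eps^2N^2\le\tau N^2\le\pi\nu N^2$.
\item If $|j|=1$, then $j\tau\Omega/2\in[\theta-\delta/2,\theta+\delta_+/2]$. This
interval has distance at least $\delta/2$ from $\pi\Z\setminus\{0\}$. Thus
$\Delta(\Omega)\ge\delta/\tau$ and $p\le\mu$.
\end{itemize}
This proves \eqref{reg}. Now $\min\{1,\nu N^2\}$ is at most $\nu^{s/2}N^s$ if $s\le2$,
and at most $\mu N^s$ if $s>2$. Hence $\kappa pN^{-s}\lesssim E$. We insert
\eqref{weight} in \eqref{sum}, apply the Cauchy--Schwarz inequality to $a_0a_1$ with
$\zeta_2,\zeta_3$ fixed, and use $\|\jb\cdot^{-m}a_l\|_{\ell^1}\lesssim1$ for $l=2,3$.
The regular terms contribute $O(E)$.

\textbf{Step 3} (exceptional terms). Here $j\widetilde\Omega$ is a sum of three values
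of $D$ minus a fourth. It is negative, so the subtracted value is the largest:
\[
j\widetilde\Omega=D(\zeta_1)+D(\zeta_2)+D(\zeta_3)-D(\zeta_0).
\]
Since $|\nabla D(\xi)|\le|\xi|$, we obtain
$\delta/\tau<D(\zeta_0)-D(\zeta_1)\le N|\zeta_0+\zeta_1|\le2N|\zeta_2|$. Therefore
\begin{equation}\label{exc}
1\le2\mu N\jb{\zeta_2}.
\end{equation}
Also $\eps^2\le\tau\le\pi\nu$, so $\kappa=\eps N\le1$. We claim that
\begin{equation}\label{gain}
\kappa N^{-s}=\eps N^{1-s}\lesssim E\jb{\zeta_2}^{1/2}.
\end{equation}
For $s\le1$ the left side is $\eps^s(\eps N)^{1-s}\le\eps^s\lesssim\nu^{s/2}$. For
$1<s\le2$ put $\gamma=1-1/s\le\min\{1/2,s-1\}$. By \eqref{exc} and Young's inequality,
\[
\eps N^{1-s}\le\eps N^{-\gamma}\lesssim(\eps^s)^{1/s}\mu^{1-1/s}\jb{\zeta_2}^{1/2}
\le(\eps^s+\mu)\jb{\zeta_2}^{1/2}.
\]
For $s>2$ use the case $s=2$ and $\eps^2\le\pi\mu$. This proves \eqref{gain}.

The loss of half a derivative in \eqref{gain} is compensated by the bound
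\begin{equation}\label{count}
\sup_{\zeta_0,\zeta_3}\ \sum_{\zeta_2}p^2\jb{\zeta_2}^{1-2m}\lesssim1,
\end{equation}
where $\zeta_1=-\zeta_0-\zeta_2-\zeta_3$ and only exceptional terms are summed. To prove
it, write $\zeta_2=(y,\zeta')$ and fix $\zeta'\in(2\pi/L)\Z^{d-1}$. The Hessian of $D$
is at least $\jb{\eps\xi}^{-3}I$. Thus $\phi(y)=j\Omega$ satisfies $\phi''\ge2^{-3/2}$
on the interval where $\eps|\zeta_2|\le1$, and this interval contains all exceptional
values of $y$. For $z\in\mathbb R$ and $X\ge1$, the part of it where $|\phi-z|\le X$
consists of at most two intervals of length $O(\sqrt X)$. It therefore contains
$O(\sqrt X)$ lattice points. A dyadic summation gives
$\sum_y\jb{\phi(y)-z}^{-2}\lesssim1$, uniformly in $z$.

For exceptional terms $j\Omega$ lies in $[2\eps^{-2}-\pi/\tau,\,2\eps^{-2}]$. Hence the
nearest point $z$ of $(2\pi/\tau)(\Z\setminus\{0\})$ takes at most two values, and
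$\sum_yp^2\lesssim1$. Finally, $\jb{\zeta_2}^{1-2m}\le\jb{\zeta'}^{1-2m}$, which is
summable in $\zeta'$ because $2m-1>d-1$. (For $d=1$ there is no $\zeta'$.) This proves
\eqref{count}.

By \eqref{weight}, \eqref{gain}, \eqref{count} and the Cauchy--Schwarz inequality in
$\zeta_2$, the exceptional part of \eqref{sum} is at most a constant times
\[
E\sum_{\zeta_3}\jb{\zeta_3}^{-m}a_3(\zeta_3)\sum_{\zeta_0}a_0(\zeta_0)
\Big(\sum_{\zeta_2}a_1(-\zeta_0-\zeta_2-\zeta_3)^2a_2(\zeta_2)^2\Big)^{1/2}.
\]
The sum over $\zeta_0$ is at most $1$, again by Cauchy--Schwarz. So \eqref{sum} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(i)]
Put $f(t,z)=-i(W(t)+\bF(z))z$ and
\[
u(t)=e^{it\cT}\Phi(t),\qquad u^n=e^{it_n\cT}\Phi^n,\qquad e^n=u(t_n)-u^n .
\]
Then $\|e^n\|_r=\|\Phi(t_n)-\Phi^n\|_r$.

\textbf{Step 1} (the exact solution). We have $u'=e^{it\cT}f(t,\Phi)=G_W[u]+G_F[u]$ and
\[
u''=i\cT u'+e^{it\cT}\frac{d}{dt}f(t,\Phi).
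\]
Since $\omega(\xi)\le\eps^{-2}\jb\xi$, both $\|\cT u'\|_{m-1}$ and
$\|\partial_t\Phi\|_{m-1}$ are $O(\eps^{-2})$. As $|m-1|\le m$, \eqref{prod} gives
$\tn u\lesssim1$. Lemma \ref{key} yields $\|Q_n[u']\|_r\lesssim E$.

Let $\Theta^n=\frac12(u(t_n)+u(t_{n+1}))-u(t_{n+1/2})$. Then $\|\Theta^n\|_m\lesssim\tau$
and $\|\Theta^n\|_{m-1}\lesssim\min\{\tau,\tau^2/\eps^2\}\lesssim\nu$. By interpolation,
$\|\Theta^n\|_r\lesssim\nu^{\min\{1,s\}}\le E$.

\textbf{Step 2} (the pointwise map). Expanding the exponentials and using \eqref{prod},
we find
\begin{equation}\label{tame}
\|\varphi_n(v)-v\|_m\le C(\|v\|_{L^\infty})\,\tau\|v\|_m .
\end{equation}
For $v$ in a bounded subset of $H^m$ we also have
\begin{equation}\label{mid}
\Big\|\varphi_n(v)-v-\tau f\Big(t_{n+1/2},\frac{v+\varphi_n(v)}2\Big)\Big\|_m\lesssim\tau^3 .
\end{equation}
Indeed, let $\overline W$ be the mean of $W$ over $[t_n,t_{n+1}]$, let $\bar f$ be the
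corresponding vector field, and put $\psi(t)=\cN_{t/2}(e^{-it\overline W}\cN_{t/2}(v))$.
This is a smooth curve in the algebra $H^m$, with $\psi(0)=v$, $\psi'(0)=\bar f(v)$ and
$\psi''(0)=\bar f'(v)\bar f(v)$. Hence $\psi(t)-v-t\bar f((v+\psi(t))/2)=O(t^3)$. Now
use $\psi(\tau)=\varphi_n(v)$ and $\|\overline W-W(t_{n+1/2})\|_m\lesssim\tau^2$.

\textbf{Step 3} (the error equation). With $U_l=e^{-it_{l+1/2}\cT}$, the method reads
$U_lu^{l+1}=I_M\varphi_l(U_lu^l)$. Suppose that $\Phi^0,\dots,\Phi^n$ lie in a fixed
ball of $H^m$. Since $I_Mf(t,v)$ depends only on the grid values of $v$, \eqref{mid}
gives
\begin{equation}\label{err}
e^n=e^0+Q_n[u']+\tau\sum_{l<n}\eta^l,
\end{equation}
where
\[
\eta^l=U_l^{-1}\Big[f\big(t_{l+1/2},U_lu(t_{l+1/2})\big)
-I_Mf\Big(t_{l+1/2},U_l\frac{u^l+u^{l+1}}2\Big)\Big]+O_{H^m}(\tau^2).
\]
Removing $I_M$ here costs $O(h^s)$ in $H^r$ by \eqref{interp}. The two arguments of $f$
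differ by $U_l(\frac12(e^l+e^{l+1})-\Theta^l)$. So \eqref{prod} implies
\begin{equation}\label{eta}
\|\eta^l\|_r\lesssim\|e^l\|_r+\|e^{l+1}\|_r+\|\Theta^l\|_r+h^s+\tau^2 .
\end{equation}
We have $\|e^0\|_r\lesssim h^s$, and $\tau^2\le\pi\mu\le\pi c_0$ is small. The discrete
Gronwall inequality gives
\begin{equation}\label{cond}
\|e^n\|_r\lesssim E+h^s .
\end{equation}

\textbf{Step 4} (stability). Fix $d/2<\rho<m$. For small $c_0$ we have
$\|e^0\|_\rho\le1$. Suppose that $\|e^l\|_\rho\le1$ for $l<n$. Then
$e^{-i\tau\cT/2}\Phi^l$ is bounded in $H^\rho\subset L^\infty$. Since $I_M$ is bounded
on $H^m$ and is the identity on $Y_M$, \eqref{tame} gives
$\|\Phi^{l+1}\|_m\le(1+C\tau)\|\Phi^l\|_m$. Thus $\Phi^0,\dots,\Phi^n$ lie in a ball of
$H^m$ independent of $n$ and $c_0$, and \eqref{cond} holds. With $r=\rho$ it yields
$\|e^n\|_\rho\lesssim\mu+\mu^{(m-\rho)/2}+h^{m-\rho}$, so $\|e^n\|_\rho\le1$ for small
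$c_0$. Induction proves \eqref{main}.

If $\mu+h>c_0$, the right side of \eqref{main} is bounded below. For $r=0$ the estimate
then follows from conservation of mass.
\end{proof}

\app{Proof of Theorems \ref{lower} and \ref{each}}

Write $\vartheta(y)=\operatorname{dist}(y,\pi\Z)$.

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1} (small data). Take $\Phi_0=a\phi$ and a static potential $W=aw$, with
$\|\phi\|_m,\|w\|_m\le1$. The number $a>0$ will be small, and the constants in Steps 1
and 2 do not depend on it. By Duhamel's formula, \eqref{tame} and Gronwall's inequality,
$\|\Phi(t)\|_m$ and $\|\Phi^n\|_m$ are $O(a)$ on $[0,T]$ for all $\eps,\tau,h$. In
particular $(A)$ and $(B)$ hold.

Now $f=O(a^2)$ in $H^m$, and its Lipschitz constant is $O(a)$. The argument in Step 1 of
the preceding proof gives $\tn{u-\Phi_0}\lesssim a^2$ and $\|\Theta^l\|_r\lesssim a^2E$.
Since
\[
u'=a^2G_w[\phi]+G_W[u-\Phi_0]+G_F[u],
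\]
Lemma \ref{key} shows that $Q_n[u']=a^2Q_n[G_w[\phi]]+O_{H^r}(a^3E)$.

The remainder in \eqref{mid} is $O(a^4\tau^3)$, because $v\mapsto a^{-1}\varphi_n(av)$
is the pointwise map with step $a\tau$, potential $w$ and couplings
$a\lambda_1,a\lambda_2$. Thus \eqref{eta} improves to
$\|\eta^l\|_r\lesssim a\,\Err_r+a^3E+a^2h^s$. From \eqref{err} we obtain
\begin{equation}\label{low}
a^2\max_n\|Q_n[G_w[\phi]]\|_r\lesssim\Err_r+a^2h^s+a^3E .
\end{equation}

\textbf{Step 2} (the temporal error). Let $\phi$ be a constant unit vector with
$\beta\phi=\phi$, and let $w=-\jb\xi^{-m}\cos(\xi\cdot x)\alpha_1$ with $\xi\in\Gamma$.
As $\beta\alpha_1\phi=-\alpha_1\phi$, \eqref{proj} gives
$|\Pi_-(\xi)\alpha_1\phi|^2=\frac12(1+\jb{\eps\xi}^{-1})\ge\frac12$. Apply $\Pi_-(\xi)$
to the Fourier coefficient of $G_w[\phi]$ at $\xi$. With
$\Omega=2\eps^{-2}+D(\xi)$ and $y=\tau\Omega/2=\theta+\tau D(\xi)/2$, we get
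\[
\|Q_n[G_w[\phi]]\|_r\gtrsim\jb\xi^{-s}|Q_n[e^{-i\Omega t}]|
=\jb\xi^{-s}\Big(1-\frac{\sin y}y\Big)\,\tau\Big|\frac{\sin ny}{\sin y}\Big|.
\]
The last modulus means $n$ when $\sin y=0$. For
$n=\lfloor\min\{T/\tau,\pi/(2\vartheta(y))\}\rfloor\ge1$ it is at least $2n/\pi$. Hence
\begin{equation}\label{low2}
\max_n\|Q_n[G_w[\phi]]\|_r\gtrsim\jb\xi^{-s}\min\{1,y\}^2\min\{1,\tau/\vartheta(y)\}.
\end{equation}

First take $\xi=0$, so that $y=\theta$. The right side of \eqref{low2} equals
$\tau\theta\ge\mu$ if $\theta\le1$. It is at least $\min\{1,\tau/\delta\}=\mu$ if
$\theta>1$. For $s\ge2$ we have $E\le2\mu$, and no other choice is needed.

Next define $k\ge0$ by requiring $D(\xi)=2\delta_+/\tau$ for $|\xi|=k$. Then
\[
k^2=2D+\eps^2D^2=\frac{4\delta_+}{\tau}\Big(1+\frac{\delta_+}\theta\Big)
\asymp\frac{\delta_+}{\tau\min\{1,\theta\}},\qquad\text{so}\quad \jb k^{-2}\asymp\nu .
\]
Suppose that $\xi\in\Gamma$ satisfies $k^2\le|\xi|^2\le k^2+C$ with $C=C(L_0)$. Then
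$y\ge\theta+\delta_+\ge\pi$ and $\vartheta(y)\lesssim\tau$, so the right side of
\eqref{low2} is $\gtrsim\nu^{s/2}$. For $d=3$ such a $\xi$ exists for every $L$: by
Legendre's theorem, each positive integer congruent to $1$ modulo $4$ is a sum of three
squares. It also exists for every $L$ if $k\le2\pi/L_0$. In the remaining case choose an
integer $l\in[L_0k/(2\pi),L_0k/\pi]$, and set $L=2\pi l/k$ and $\xi=(k,0,\dots,0)$.

For one of these two choices the left side of \eqref{low} is $\gtrsim a^2E$. We now fix
$a$ small enough to absorb $a^3E$, and obtain $E\lesssim\Err_r+h^s$.

\textbf{Step 3} (the spatial error). With the same $L$ and $\phi$, take $W=0$ and
$\Phi_0=a\jb{2\pi/h}^{-m}e^{2\pi ix_1/h}\phi$. This mode is orthogonal to $Y_M$, so
$\Err_r\ge\|\Phi_0\|_r\gtrsim h^s$. The larger of the errors in Steps 2 and 3 is
therefore $\gtrsim E+h^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{each}]
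It suffices to show that $\liminf\Err_0/\mu>0$ along every sequence of parameters with
$\eps+\mu+h^m/\mu\to0$. Along such a sequence $\tau\to0$ and $h\to0$. Take
$n=\lfloor\pi/(2\vartheta(\theta))\rfloor$. Then $|\sin n\theta|\ge\sin(\pi/4)$. Since
$\vartheta(\theta)=\theta$ for $\theta\le\pi/2$ and $\vartheta(\theta)=\delta$
otherwise, we have $t_n\lesssim\eps^2+\mu\to0$. By \eqref{chi},
\[
q_j:=Q_n[e^{2ijt/\eps^2}]\quad\text{satisfies}\quad|q_j|\asymp\mu,\qquad j=\pm1 .
\]
Here $r=0$ and $s=m\ge2$, so $E\le2\mu$. Theorem \ref{upper}, \eqref{err}, \eqref{eta}
and the last assertion of Lemma \ref{key} give
\[
e^n=Q_n\big[G_{W(0)}[\Phi_0]+G_F[\Phi_0]\big]+o(\mu)\qquad\text{in }L^2 .
\]
The function $g=(\alpha\cdot\bA(0))\Phi_0$ has modulus $|\bA(0)||\Phi_0|$. So we can fix
$\xi_0$ with $\widehat g(\xi_0)\ne0$. Expand the Fourier coefficient of the main term at
$\xi_0$ into the terms $c\,Q_n[e^{i\Omega t}]$ from the proof of Lemma \ref{key}. Now
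$c$ is constant in time, and $B$ is independent of $t$ and $\eps$. By \eqref{term},
\eqref{reg} and \eqref{exc}, each term is $O(\mu N^2B)$. By \eqref{weight} and $m\ge2$,
$\sum N^2B<\infty$. Dominated convergence allows us to treat the terms one at a time,
with $N$ fixed and $\widetilde\Omega=O(1)$.

A term with $j=0$ is $O(\tau^2)$ by \eqref{q2}, and
$\tau^2/\mu\le\pi\max\{\tau,\eps^2\}\to0$. A term with $|j|=2$ has $c=O(\eps^2)$. It is
$O(\eps^2\mu)$ if $\theta\le1$, and $O(\eps^2t_n)=O(\mu t_n)$ if $\theta>1$. For
$|j|=1$, apply Lemma \ref{scalar} with frequency $2j/\eps^2$ and amplitude
$e^{i\widetilde\Omega t}-1$. It gives $Q_n[e^{i\Omega t}]=q_j+O(\mu t_n)$. By
\eqref{proj}, the coefficients with $|j|=1$ that come from $\bF$ or $V$ tend to zero.
Those from $\bA$ tend to
$\frac i2(I+j\beta)(\alpha\cdot\widehat\bA(0,\xi_2))\widehat\Phi_0(\xi_1)$. Therefore
\[
\widehat{e^n}(\xi_0)=i\sum_{j=\pm1}q_j\,\frac{I+j\beta}2\,\widehat g(\xi_0)+o(\mu).
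\]
The two summands are orthogonal, so $\|e^n\|_0\gtrsim\mu|\widehat g(\xi_0)|$ eventually.
\end{proof}

\app{Proof of Theorem \ref{upper}(ii)}

Let $d=1$, $m_1=\min\{m,3/4\}$, $1/2<\rho<m_1$ and $\cT_0=-\frac12\sigma_3\partial_x^2$.
All bounds and all terms $o(1)$ below are uniform over the data allowed by $(A)$.

\begin{lemma}\label{nls}
Let $\widetilde W(t,x)$ be Hermitian, with
$\|z_0\|_{m_1}+\|\widetilde W\|_{C([0,T];H^{m_1})}\le K$. Then the solution of
\[
i\partial_tz=\cT_0z+(\widetilde W+\bF(z))z,\qquad z(0)=z_0,
\]
exists on $[0,T]$. It is bounded in $H^{m_1}$ and H\"older continuous in time with
values in $H^\rho$, with bounds that depend on the data only through $K$.
\end{lemma}

\begin{proof}
A local solution exists because $H^{m_1}$ is an algebra, and it conserves $\|z\|_0$.
Bourgain's estimate \cite{Bo} states that
$\|e^{-it\cT_0}g(t)\|_{L^4_{t,x}}\lesssim\|g\|_{H^{3/8}(\mathbb R;L^2)}$. With a cutoff
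in time, it gives $\|e^{-it\cT_0}g\|_{L^4_{t,x}}\lesssim\ell^{1/8}\|g\|_0$ on intervals
$[t_0,t_0+\ell]$, $\ell\le1$. By the Christ--Kiselev lemma \cite{CK}, an integral
operator bounded from $L^{4/3}_t$ to $L^4_t$, with values in Banach spaces, stays
bounded when its kernel is restricted to $t'<t$. Together with duality this gives, on
such intervals,
\[
\sup_t\|y\|_0+\ell^{-1/8}\|y\|_{L^4_{t,x}}\lesssim
\|y(t_0)\|_0+\ell^{1/8}\|(i\partial_t-\cT_0)y\|_{L^{4/3}_{t,x}} .
\]
For $y=z$ and $X=\|z\|_{L^4_{t,x}}$ we get $X\lesssim\ell^{1/8}K+\ell^{1/4}(KX+X^3)$. By
continuity, $X\le1$ when $\ell=\ell(K)$ is small.

Next take $y=z(\cdot+\eta)-z$. By H\"older's inequality its forcing is bounded in
$L^{4/3}_{t,x}$ by
$C(K)\|y\|_{L^4_{t,x}}+\|\widetilde W(\cdot+\eta)-\widetilde W\|_{L^2_{t,x}}$. The first
term is absorbed if $\ell(K)$ is small enough. Iterating over the intervals, we find
\[
\|z(t,\cdot+\eta)-z(t)\|_0\le C(K)\big(\|z_0(\cdot+\eta)-z_0\|_0
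+\|\widetilde W(\cdot+\eta)-\widetilde W\|_{L^2([0,T];L^2)}\big).
\]
Square and integrate against $\eta^{-1-2m_1}d\eta$ over $(0,L)$. This bounds
$\|z(t)\|_{m_1}$, so the solution extends to $[0,T]$. H\"older continuity follows by
interpolation, since $\partial_tz$ is bounded in $H^{m_1-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(ii)]
By local existence in $H^m$, \eqref{prod} and Gronwall's inequality, $(B)$ follows from
an a priori bound on $\|\Phi(t)\|_{L^\infty}$.

\textbf{Step 1} (small $\eps$). Let $S(t)=e^{-it\sigma_3/\eps^2}e^{-it\cT_0}$. For
$|t|\le T$, the symbol of $e^{-it\cT}-S(t)$ is $O(\min\{1,\eps|\xi|+\eps^2|\xi|^4\})$.
Hence
\begin{equation}\label{lim}
\sup_{|t|\le T}\|e^{-it\cT}-S(t)\|_{H^{m_1}\to H^\rho}\to0\qquad(\eps\to0).
\end{equation}
Take $z$ from Lemma \ref{nls} with $\widetilde W=VI$ and $z_0=\Phi_0$, and put
$\Psi=e^{-it\sigma_3/\eps^2}z$. The nonlinearity commutes with this rotation. So $\Psi$
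satisfies Duhamel's formula with propagator $S$ and forcing $-i(V+\bF(\Psi))\Psi$. The
missing magnetic term is, up to a factor $i$,
\[
\int_0^tS(t-t')A_1\sigma_1\Psi\,dt'
=S(t)\int_0^te^{2it'\sigma_3/\eps^2}\big[e^{it'\cT_0}A_1\sigma_1z(t')\big]dt' .
\]
The bracket is uniformly H\"older continuous in $H^\rho$, and a shift of $t'$ by
$\pi\eps^2/2$ reverses the sign of the exponential. Thus the integral is $o(1)$ in
$H^\rho$. With \eqref{lim} we obtain
\[
\Psi(t)=e^{-it\cT}\Phi_0+\int_0^te^{-i(t-t')\cT}f(t',\Psi(t'))\,dt'+o(1)\quad\text{in }H^\rho .
\]
Gronwall's inequality and a continuity argument give $\|\Phi-\Psi\|_\rho\le1$ for $\eps$
below some $\eps_0>0$. This bounds $\Phi$ in $L^\infty$.

\textbf{Step 2} ($\eps\ge\eps_0$). We use the method of characteristics of Delgado
\cite{De} and Huh \cite{Huh}. By approximation we may assume that the data are smooth.
For $\Phi=(\phi_1,\phi_2)^T$, the functions $\psi_\pm=(\phi_1\pm\phi_2)/\sqrt2$ satisfy
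\[
i(\partial_t\pm\eps^{-1}\partial_x)\psi_\pm
=\big(\eps^{-2}+2\lambda_1\operatorname{Re}(\overline{\psi_+}\psi_-)\big)\psi_\mp
+(V\mp A_1+\lambda_2|\Phi|^2)\psi_\pm .
\]
It follows that
\begin{gather*}
(\partial_t\pm\eps^{-1}\partial_x)|\psi_\pm|\le\eps^{-2}|\psi_\mp|+2|\lambda_1||\psi_\mp|^2|\psi_\pm|,\\
\partial_t(|\psi_+|^2+|\psi_-|^2)+\eps^{-1}\partial_x(|\psi_+|^2-|\psi_-|^2)=0 .
\end{gather*}
Extend the solution periodically, and integrate the last identity over the backward
characteristic triangle with vertex $(t,x)$. This gives
\[
\int_0^t\big|\psi_\mp\big(t',x\mp(t-t')/\eps\big)\big|^2dt'\le t\|\Phi_0\|_{L^\infty}^2 .
\]
Integrating the differential inequality along characteristics now yields
$\|\Phi(t)\|_{L^\infty}\lesssim1+\eps_0^{-2}\int_0^t\|\Phi\|_{L^\infty}dt'$. Gronwall's
inequality completes the proof of $(B)$.

\textbf{Step 3} (all steps and mesh sizes). By part (i), only the case $\mu+h>c_0$
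remains. There the right side of \eqref{main} is bounded below, so it suffices to bound
$\|\Phi^n\|_m$. Let $0<c_2<c_0/2$ be a small constant. If $h\ge c_2$, use conservation
of mass and $\|\Phi^n\|_m\lesssim h^{-m}\|\Phi^n\|_0$. If $\tau\ge c_2$, apply
\eqref{tame} at most $T/c_2$ times.

Now let $\tau,h<c_2$, so that $\mu>c_0/2$. Since $\mu\le\tau$ for $\theta\le1$, we must
have $\theta>1$. Hence $\eps^2<c_2$, and $\theta=q\pi+b\tau$ with an integer $q$ and
$|b|\le2/c_0$. Below, $o(1)$ refers to $c_2\to0$. Because $\varphi_n$ is odd, the
functions $v^n=(-1)^{qn}e^{-i\tau\cT/2}\Phi^n$ satisfy
\[
v^{n+1}=(-1)^qe^{-i\tau\cT}I_M\varphi_n(v^n).
\]
Moreover $(-1)^{qn}S(t_n)=S_b(t_n)$, where $S_b(t)=e^{-it(\cT_0+b\sigma_3)}$.

Take $z$ from Lemma \ref{nls} with $\widetilde W=W+b\sigma_3$ and $z_0=v^0$. Suppose
that $\|v^l-z(t_l)\|_\rho\le1$ for $l<n$. By \eqref{tame}, $v^0,\dots,v^n$ lie in a
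fixed ball of $H^m$. By \eqref{interp}, \eqref{tame} and \eqref{mid},
\[
I_M\varphi_l(v^l)=v^l+\tau f(t_l,v^l)+O_{H^\rho}(\tau^2+\tau h^{m-\rho}).
\]
Summing and using \eqref{lim}, we get
\[
v^n=S_b(t_n)v^0+\tau\sum_{l<n}S_b(t_n-t_l)f(t_l,v^l)+o(1)\qquad\text{in }H^\rho .
\]
By Duhamel's formula and H\"older continuity, the values $z(t_l)$ satisfy the same
relation. The discrete Gronwall inequality gives $\|v^n-z(t_n)\|_\rho=o(1)$, uniformly
in $n$. For small $c_2$ this closes the induction. Hence
$\|\Phi^n\|_m=\|v^n\|_m\lesssim1$ for all $n\le T/\tau$.
\end{proof}

\end{document}
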